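\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\claim}[1]{\medskip\noindent{\em Claim #1.}}

\title{Approximation ratio of RePair with rounded frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The grammar-based compressor {\sf RePair} repeatedly replaces a most frequent digram.
We show that it approximates the smallest grammar within a factor of $O(\log^2 n)$ once frequencies are rounded to
powers of $1+\eps$, for any fixed $0<\eps\le 1$, and ties are broken by a simple random rule. A deterministic rule achieves the same bound.
The choice of the rule is essential: if the leftmost digram wins every tie, then the ratio is $n^{\Omega(1)}$.
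A related construction gives the lower bound $\Omega(n^{1/4}/\log^4 n)$ for the {\sf Greedy} compressor.
\end{abstract}

\section{Introduction}

A \emph{straight-line program} (SLP) is a context-free grammar that generates a single word, and a
\emph{grammar-based compressor} is an algorithm that looks for a small SLP for its input.
Charikar et al.~\cite{Charikar} proposed to judge such an algorithm by its approximation ratio, the largest
factor by which its output can exceed a smallest SLP on words of length $n$.
Compressors that were designed with this measure in mind reach the ratio $O(\log n)$
\cite{Charikar,Jez15,Jez16,Rytter,Sakamoto}.
The compressors that are known for good results in practice follow greedy rules instead.
{\sf RePair}~\cite{LarssonMoffat} always replaces a most frequent digram (a word of length two) by a new nonterminal, and
{\sf Greedy}~\cite{ApostolicoLonardi} always makes the replacement that saves most.
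For the class of global compressors, which contains {\sf Greedy} and a version of {\sf RePair}, Charikar et al.~proved the upper bound $O((n/\log n)^{2/3})$.
The lower bound $\Omega(\log n/\log\log n)$ was shown for {\sf RePair} by Hucke, Je\.z and Lohrey~\cite{HJL} (see also \cite{Bannai})
and recently for {\sf Greedy} by Hucke~\cite{Hucke26}.

We ask whether choosing digrams by frequency is compatible with a polylogarithmic approximation ratio.
The answer is yes, provided that we ignore an arbitrarily small relative difference between frequencies.
Round all frequencies down to powers of $1+\eps$, and among the digrams with the largest rounded frequency take a square $aa$ if there is one,
and a uniformly random digram otherwise.
Our main result (Theorem~\ref{thm:main}) is that this algorithm has expected approximation ratio $O(\eps^{-2}\log^2 n)$.
With $\eps=0.01$, every digram that it replaces is within one percent of being most frequent.
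We know of no earlier polylogarithmic bound for a compressor with this property.
The lower bound of \cite{HJL} carries over, so for fixed $\eps$ the ratio lies between $\Omega(\log n/\log\log n)$ and $O(\log^2 n)$.

What has to be prevented are long chains of overlapping replacements that are carried out in the order of their positions.
Such a chain passes a small difference between two occurrences of a word along the whole word.
We show that chains do polynomial damage when the input can dictate their order.
This is the case for rounded frequencies if ties go to the leftmost digram (Theorem~\ref{thm:left}).
It is also the case for the unmodified {\sf Greedy} algorithm, for which we prove the lower bound
$\Omega(n^{1/4}/\log^4 n)$ under every tie-breaking rule (Theorem~\ref{thm:greedy}).

Theorem~\ref{thm:main} gives no bound for {\sf RePair} with exact frequencies, and we do not determine the exact ratio of any of these algorithms.
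Theorems~\ref{thm:left} and~\ref{thm:greedy} use alphabets of growing size.

\paragraph{Related work.}
The compressors of Sakamoto~\cite{Sakamoto} and Je\.z~\cite{Jez15,Jez16} also replace digrams, but they work level by level and do not restrict themselves to digrams of
nearly maximal frequency. Our upper bound uses the bookkeeping of \cite{Jez16}, where LZ77 phrases give up letters at their ends, and the
separate treatment of squares from \cite{Jez15}. Random choices were used to parse equal words consistently by Mehlhorn, Sundar and Uhrig~\cite{MSU}.
Ga\'nczorz and Je\.z~\cite{GanczorzJez} found experimentally that {\sf RePair} improves when digrams crossing LZ77 phrase borders are penalized.
Our deterministic rule is in the same spirit.
Both lower bounds end by counting distinct factors, as in \cite{HJL}. Auxiliary words that force the choices of the compressor were used for {\sf Greedy} in~\cite{Hucke26}.

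\section{Preliminaries}

We write $[i,j]=\{i,\dots,j\}$, and $w[i:j]$ for the factor of the word $w$ from position $i$ to position $j$.
A \emph{digram} is a word of length two, and a \emph{square} is a digram of the form $aa$.

An SLP is a context-free grammar with exactly one rule for each nonterminal and no cyclic dependencies between nonterminals.
Its \emph{size} is the sum of the lengths of its right-hand sides, and $g(w)$ is the minimal size of an SLP for $w$.
Given a nonterminal for a word $u$, repeated squaring produces $u^k$ with additional rules of size $O(\log k)$.
We need two known facts.

\begin{lemma}[\mbox{\cite[Lemma~3]{Charikar}}]\label{lem:factors}
The number of distinct factors of length $k$ in a word $w$ is at most $k\cdot g(w)$.
\end{lemma}

\begin{lemma}[\cite{Charikar,Rytter}]\label{lem:lz}
Every word $w$ can be cut into at most $g(w)$ phrases, each of which is a single letter or has another occurrence that starts further left.
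The LZ77 factorization is of this kind and can be computed in polynomial time.
\end{lemma}

For a compressor $\mc C$, the \emph{approximation ratio} $\alpha_{\mc C}(n)$ is the maximum of $|\mc C(w)|/g(w)$ over all words $w$ of length $n$ over any alphabet.
If $\mc C$ is randomized, then $|\mc C(w)|$ stands for the expected size of the output.

\section{RePair and Greedy}

All our algorithms start from the single rule $S\to w$ and work in rounds.
The \emph{frequency} of a word is the maximal number of its pairwise non-overlapping occurrences in the right-hand sides.
A round selects a word $\gamma$ with $|\gamma|\ge 2$ and frequency at least two, replaces its occurrences from left to right by a new nonterminal $X$,
and adds the rule $X\to\gamma$. The algorithm stops when there is no such word.

{\sf Greedy} selects a word of maximal \emph{score} $(f-1)(|\gamma|-1)$, where $f$ is the frequency of $\gamma$.
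The size of the SLP drops by the score minus one.
The definition in \cite{Charikar} additionally asks that no longer word is at least as frequent as $\gamma$, which is automatic for a word of maximal score.

{\sf RePair}, in its usual form, selects a digram of maximal frequency.
A replaced digram never reappears, so only the right-hand side of $S$ matters. We call it the \emph{current word}.
For $0<\eps\le1$, the \emph{rank} of a digram of frequency $f\ge 1$ is $\lfloor\log_{1+\eps}f\rfloor$, and the digrams of maximal rank are the \emph{candidates}.
The algorithm $\eps$-{\sf RePair} selects a candidate according to some tie-breaking rule. We consider two rules:
\begin{itemize}
\item The \emph{random rule} selects an arbitrary square if some candidate is a square, and a uniformly random candidate otherwise.
\item The \emph{leftmost rule} selects the candidate whose first occurrence is leftmost.
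\end{itemize}

\begin{example}[a chain]\label{ex:chain}
Suppose that the current word contains the factors $\#abcdefg$ and $\$bcdefg$, and that $ab$, $bc$, $cd$, $de$, $ef$, $fg$ are replaced in this order.
The factors become $\#(ab)(cd)(ef)g$ and $\$(bc)(de)(fg)$, which have no nonterminal in common.
Had $de$ been replaced first, the difference between the two factors could not have spread beyond it.
\end{example}

Later rounds cannot recover from such a loss. At any moment of a run, let $u$ be the right-hand side of $S$.
The final rule for $S$, together with the rules created after this moment, forms an SLP for $u$ in which the symbols of $u$ are terminals.
Hence Lemma~\ref{lem:factors} gives:

\begin{lemma}\label{lem:freeze}
If at some moment the right-hand side of $S$ has $D$ distinct factors of length $k$, then the output has size at least $D/k$.
\end{lemma}

\section{Main result}

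\begin{theorem}\label{thm:main}
Let $0<\eps\le 1$. With the random rule, $\eps$-{\sf RePair} has approximation ratio $O(\eps^{-2}\log^2 n)$.
The same bound holds for a deterministic tie-breaking rule that can be computed in polynomial time.
\end{theorem}

\begin{proof}
Let $w$ be the input, $n=|w|$ and $g=g(w)$.
For the analysis we let the algorithm continue with digrams of frequency one until the current word is a single symbol.
Each additional round shortens the current word by one. So if the prolonged run has $R$ rounds, then the actual output has size at most $2R+1$.

A \emph{boundary} is the place between two adjacent symbols of the current word. It \emph{carries} the digram formed by these symbols.
A round removes the boundaries inside the replaced occurrences, and all other boundaries survive.
Suppose that a surviving boundary carries $pq$ before a round and $p'q'$ after it.
Undoing the round turns non-overlapping occurrences of $p'q'$ into non-overlapping factors that contain $pq$. Therefore:
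\begin{equation}\label{eq:mono}
\text{the frequency of the digram carried by a boundary never increases.}
\end{equation}
In particular, the maximal rank never increases. A \emph{phase} is a maximal sequence of rounds with the same maximal rank.
There are at most $P=1+\log_{1+\eps}n\in O(\eps^{-1}\log n)$ phases.
A boundary is \emph{active} if it carries a candidate. By \eqref{eq:mono}, an inactive boundary stays inactive until the end of the phase.
A round is a \emph{square round} if it replaces a square, and a \emph{pair round} otherwise.

\claim{1} If $X$ is created in a phase, then $XX$ is not a candidate in this phase. After the first pair round of a phase, no square is a candidate in this phase.

\medskip\noindent
The frequencies of the candidates lie in an interval $[\theta,(1+\eps)\theta)$ that depends only on the phase.
So $X$ has fewer than $2\theta$ occurrences, and $XX$ has frequency less than $\theta$.
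The square of an older symbol gains no new occurrences. If it is a candidate at some moment, then it has been a candidate since the beginning of the phase,
and no pair round can have taken place.

\medskip
We maintain a factorization of the current word into \emph{phrases} of three kinds:
\begin{itemize}
\item a \emph{letter} is a single symbol,
\item a \emph{run} is a word $a^k$ with $k\ge2$,
\item a \emph{copy} is a word of length at least two together with a \emph{source}, which is an occurrence of the same word that starts further left.
\end{itemize}
We begin with the at most $g$ letters and copies of Lemma~\ref{lem:lz}.
To \emph{detach} a prefix or suffix of a phrase means to make it a phrase of its own. If the phrase is a copy, then its source is shortened accordingly.
A detachment increases the number of phrases by at most one. A run or copy that shrinks to a single symbol becomes a letter.

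Consider a pair round that replaces $ab$. If the boundary before a copy or the boundary before its source carries $ab$, then we detach the first symbol of the copy.
If the boundary after the copy or after its source carries $ab$, then we detach the last symbol.
We treat the two ends of every run in the same way.
Since $a\ne b$, no occurrence of $ab$ now crosses an end of a run, a copy or a source.
Every occurrence of $ab$ therefore lies inside a copy or consists of two letters.
The round rewrites each copy in the same way as its source, and it merges each such pair of letters into one letter.
The \emph{cost} of the round is the number of detachments.

Consider a square round that replaces $aa$ by $X$. If the boundary before a copy or before its source carries $aa$, then we detach the longest prefix of the copy that is a power of $a$.
It becomes a letter or a run, and it may be the whole copy. We do the same with suffixes.
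Now no occurrence of $aa$ crosses an end of a copy or a source, so again each copy is rewritten in the same way as its source.
Every maximal factor $a^k$ with $k\ge2$ that is not inside a copy is a union of letters and runs, and it is rewritten to $X^{\lfloor k/2\rfloor}a^{k\bmod 2}$.
If it consisted of letters only, then we cut the result into letters. Otherwise we make $X^{\lfloor k/2\rfloor}$ one phrase and the remaining $a$, if there is one, a letter.
The \emph{cost} of the round is the number of detachments plus $2\rho$, where $\rho$ is the number of runs of $a$'s after the detachments.

\claim{2} $R$ is at most $g$ plus the total cost of all rounds.

\medskip\noindent
It suffices to show that a round of cost $\kappa$ increases the number of phrases by at most $\kappa-1$.
The leftmost occurrence of the replaced digram is not inside a copy, since the source would contain an earlier one.
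In a pair round, and in a square round with $\rho=0$, this occurrence consists of two letters, so the replacement removes at least one phrase.
In a square round with $\rho\ge1$, the replacement adds at most $\rho\le2\rho-1$ phrases.

\claim{3} The expected cost of a phase is at most $2g+8gP+4gH_n$, where $H_n=\sum_{j=1}^n1/j$.

\medskip\noindent
No copy is ever created, so there are always at most $g$ copies.
By Claim~1, the phase consists of square rounds followed by pair rounds.

Suppose that a square round, which replaces $aa$ by $X$, detaches a prefix of a copy.
Afterwards the rest of the copy and its source are both preceded by $a$ or $X$.
Neither $aa$ nor $XX$ is replaced later in the phase, so no other square round of the phase detaches a prefix of this copy.
The same holds for suffixes. Hence the square rounds of a phase make at most $2g$ detachments.
Only these detachments increase the number of runs, so there are never more than $2gP$ runs.
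A run that takes part in a square round consists of the new symbol afterwards, and by Claim~1 it takes part in no further square round of the phase.
The square rounds therefore cost at most $2g+4gP$.

During the pair rounds, all boundaries inside runs are inactive by Claim~1.
After a symbol has been detached from a run, the boundary at this end of the run is one of these inactive boundaries.
So each end of a run causes at most one detachment in the pair rounds of the phase, which gives at most $4gP$ detachments.

It remains to count the detachments from copies in pair rounds.
Consider a pair round with $m$ candidates and $E$ active boundaries.
For a candidate $\gamma$, let $e(\gamma)$ be the number of boundaries that carry $\gamma$, and let $t(\gamma)$ be the number of detachments from copies that selecting $\gamma$ would cause.
Each such detachment is caused by one of the at most $4g$ boundaries at the ends of copies and sources. Thus
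\begin{equation}\label{eq:sums}
\sum_\gamma t(\gamma)\le 4g\qquad\text{and}\qquad\sum_\gamma e(\gamma)=E .
\end{equation}
If $\gamma$ is selected, then all $e(\gamma)$ boundaries that carry it are removed, because $\gamma$ is not a square.
By \eqref{eq:mono}, the number of boundaries that carry a digram of the rank of this phase drops to some $E'\le E-e(\gamma)$, and so
\begin{equation}\label{eq:harmonic}
H_E-H_{E'}\ge e(\gamma)/E .
\end{equation}
For a uniformly random $\gamma$, the expectation of $t(\gamma)$ is at most $4g/m$, and the expectation of $e(\gamma)/E$ is $1/m$.
Given any history, the expected number of detachments in the round is therefore at most $4g$ times the expected decrease of $H_E$.
This potential decreases by at most $H_n$ during the phase, which proves Claim~3.

\medskip
Claims~2 and~3 bound the expectation of $R$ by $g+P(2g+8gP+4gH_n)$, which is in $O(\eps^{-2}g\log^2n)$.

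The deterministic rule maintains the factorization itself, starting from the LZ77 factorization.
It selects a square candidate if there is one, and otherwise a candidate $\gamma$ that minimizes $t(\gamma)/e(\gamma)$.
Then $t(\gamma)\le 4g\,e(\gamma)/E$ by \eqref{eq:sums}, so \eqref{eq:harmonic} yields the bound of Claim~3 with certainty.
\end{proof}

The lower bound of \cite{HJL} is proved by following {\sf RePair} through its first $k-1$ rounds on a binary word $s_k$ and then counting factors.
In each of these rounds a most frequent digram is a square, and it is the only square in the current word.
Both rules of Theorem~\ref{thm:main} thus make the same choices, and their approximation ratio is $\Omega(\log n/\log\log n)$ for every $\eps$.

\section{Lower bounds}

Our inputs consist of \emph{targets}, which the compressor will handle badly, and \emph{blocks}, which control its choices.
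Consecutive targets and blocks are divided by \emph{separators}. These are letters that occur only once and hence never belong to a selected word.
For a word $u$ and an even number $W\ge6$, the block of $u$ with \emph{weight} $W$ is
$$(us)^{W/2}\,\#\,(us')^{W/2},$$
where $\#$ is a separator and the \emph{markers} $s,s'$ are letters that occur in no other part of the input.
Given a nonterminal for $u$, a block costs $O(\log W)$ in an SLP.

As long as no selected word contains $s$ or $s'$, all copies of $u$ in the block are rewritten to the same word, the \emph{current form} of $u$.
When the current form is a single symbol, the block is \emph{finished}.
A nonterminal whose rule contains a marker of a finished block also counts as a marker of this block.
By induction, every digram in a finished block or in the rule of one of its markers contains one of its markers.
A round that selects a word with such a marker changes nothing outside the block and these rules. We call it \emph{idle}.
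To reach a prescribed input length, we append a separator and a power of a new letter, which we treat as a finished block.
This adds $O(\log n)$ to the size of a smallest SLP.

\subsection{The leftmost rule}

\begin{theorem}\label{thm:left}
There is a constant $c>0$ such that for every fixed $0<\eps\le1$, $\eps$-{\sf RePair} with the leftmost rule has approximation ratio
$\Omega(n^{c/\log(2/\eps)})$.
\end{theorem}

\begin{proof}
Let $m=2^d$. For $z=z_0\cdots z_{d-1}\in\{0,1\}^d$ let $\pi_z$ be the word of length $m^2-1$ whose $p$-th letter is $(p,z_{(p/m)\bmod d})$ if $m$ divides $p$, and $(p,0)$ otherwise.
The targets are the $m^2$ words
$$\pi_z[o+1:o+m(m-1)]\qquad(z\in\{0,1\}^d,\ o\in[0,m-1]).$$
For $i\in[1,d]$ let $F_i$ be the set of all factors of length $2^i$ of the words $\pi_z$. At most two words of $F_i$ start at a given position.
Let $\theta_d,\dots,\theta_1$ be the smallest powers of $1+\eps$ with $\theta_d\ge16m^2/\eps$ and $\theta_i\ge 64\,\theta_{i+1}/\eps$, and let $W_i$ be the smallest even integer with $W_i\ge\theta_i$.
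Each $v\in F_i$ gets a block of weight $W_i$. The input lists the blocks, ordered by $i$ and then by the start position of $v$, followed by the targets.
Its length is $2^{O(d\log(2/\eps))}$.

\claim{1} The input has an SLP of size $O(m^2d^2)$.

\medskip\noindent
Each of the $O(m^2d)$ words in $F_1\cup\dots\cup F_d$ is the concatenation of its two halves, and its block costs $O(d)$.
All prefixes and suffixes of the stretches between consecutive multiples of $m$, including the first and the last stretch, cost $O(m^2)$ in total.
Given these, each word $\pi_z[m:m(m-1)]$ costs $O(m)$, and then each target costs $O(1)$.

\claim{2} The output has size at least $m^2(m-d)/d$.

\medskip\noindent
We show by induction that the run passes through stages $i=1,\dots,d$. After stage $i$, the blocks for $F_1,\dots,F_i$ are finished.
Moreover, all targets and all words in the other blocks are cut from the left into pieces $v$ of length $2^i$, each of which is replaced by a symbol $X_v$.

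At the beginning of stage $i$, the current form of each $v\in F_i$ is a digram.
A given symbol occurs at most $m^2$ times in the targets, and in at most $2^{j-i+2}$ current forms of words from $F_j$ for $j>i$.
The same bounds hold for the symbols created during the stage.
So the number of its occurrences in the targets and in the blocks for $F_{i+1},\dots,F_d$ is at most
$$m^2+\sum_{j>i}2^{j-i+2}W_j\le\frac{\eps\theta_i}{16}+8\theta_i\sum_{l\ge1}\Big(\frac{\eps}{32}\Big)^l<\frac{\eps\theta_i}{3}.$$
Since $W_i<\theta_i+2$, the digram of every $v\in F_i$ keeps its frequency in $[\theta_i,(1+\eps)\theta_i)$ until it is replaced.
Every other digram outside the finished blocks has frequency less than $\theta_i$; if it contains a marker, its frequency is at most $W_i/2$.
The first occurrence of the digram of $v$ is in the block of $v$.
Apart from idle rounds, the leftmost rule therefore replaces these digrams in the order of their start positions.
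As in Example~\ref{ex:chain}, this pairs the symbols of every target and of every remaining current form from the left, which completes stage $i$.

After stage $d$ each target has $m-1$ symbols, and any $d$ consecutive ones determine $z$, $o$ and their own position in the target.
The claim follows from Lemma~\ref{lem:freeze}.

\medskip
The ratio on this input is $\Omega(m/d^3)$. Choosing the largest $d$ for which the input fits into length $n$ proves the theorem.
\end{proof}

\subsection{Greedy}

{\sf Greedy} compares scores exactly, so the order of a chain has to be enforced by decreasing weights.
This is expensive when a replacement destroys many occurrences of the next word in the chain.
We keep the price low by using nested words: a word that is needed at a later stage never contains an occurrence that such a replacement destroys.

\begin{theorem}\label{thm:greedy}
For every way of breaking ties, $\alpha_{\sf Greedy}(n)\in\Omega(n^{1/4}/\log^4n)$.
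\end{theorem}

\begin{proof}
Let $d\ge2$, $V=2^d$, and $h_i=V/2^{i+1}$ for $i\in[0,d-1]$.
A \emph{gap} is a word that consists of $V-1$ \emph{cells}, numbered from the left. A cell is one letter in a \emph{thin} gap and two letters in a \emph{thick} gap.
We use thin gaps $G_0,G_2,\dots,G_{2d}$ and thick gaps $G_1^a,G_3^a,\dots,G_{2d-1}^a$ ($a\in\{0,1\}$) and $G_{2d+1}$.
We also use letters $c_1^a,\dots,c_{2d}^a$ ($a\in\{0,1\}$), $c_{2d+1}$ and $e_0,\dots,e_{d-1}$, which we call \emph{centres}.
All letters introduced so far are distinct. Superscripts are omitted when they do not matter.
Let $L_j$ be the first $V-h_j-1$ cells of $G_{2d+1}$, and let $R_j$ be the last $2h_j-1$ cells of $G_0$. For $z\in\{0,1\}^d$ put
$$T_{z,0}=\Big(\prod_{q=1}^d c_{2q-1}^{z_q}\,G_{2q-1}^{z_q}\,c_{2q}^{z_q}\,G_{2q}\Big)c_{2d+1},\qquad T_{z,j+1}=T_{z,j}\,L_j\,e_j\,R_j\,T_{z,j}.$$
The targets are the $V$ words $T_{z,d}\,G_{2d+1}$.
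Each of them contains $V$ copies of $T_{z,0}$, which we number by $x\in[0,V-1]$.
Let $x_0,x_1,\dots$ be the bits of $x$, least significant first. The centre between copies $x$ and $x+1$ is $e_j$, where $j$ is minimal with $x_j=0$.

The centre $c_t$ has $G_{t-1}$ on its left and $G_t$ on its right, and its \emph{range} is $V$. The centre $e_j$ has $L_j$ on its left and $R_j$ on its right, and its range is $h_j$.
For a centre $c$ and $y\ge1$ below its range, let $U(c,y)$ consist of $c$ and the $y$ nearest cells on either side.
One side is thin and the other is thick, so $|U(c,y)|=3y+1$.
The \emph{level} of $y$ and of $U(c,y)$ is the number $i$ for which $h_i$ is the largest power of two that divides $y$.

We first describe the run that we want to enforce. Its stage $i\in[0,d-1]$ replaces the current forms of all words $U(c,y)$ of level $i$ by new symbols $X(c,y)$. We put $X(c,0)=c$.
The targets are in \emph{state} $i\in[0,d]$ if every centre $c$ has been replaced, together with $y$ cells on either side, by $X(c,y)$, where the \emph{extent} $y$ is
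\begin{itemize}
\item $\sum_{l<i}x_lh_l$ for a centre $c_t$ with odd $t$ in copy $x$,
\item $\sum_{l<i}(1-x_l)h_l$ for a centre $c_t$ with even $t$ in copy $x$,
\item $\sum_{j<l<i}(1-x_l)h_l$ for the centre $e_j$ after copy $x$.
\end{itemize}
Consider state $i<d$ and let $h=h_i$. The centres $e_j$ with $j\ge i$ cut the targets into \emph{sections} of $2^i$ copies, and $x_i$ is constant in each section.
Adding up extents shows that exactly $2h-1$ cells remain between consecutive centres of a section.
Number the centres of a section $1,2,\dots$; the odd numbers go to the centres $c_t$ with odd $t$.
A centre $c$ of a section and its extent $y$ determine $x\bmod 2^i$, and hence the number of $c$ in the section. We call this number the \emph{index} $\ind(c,y+h)$ of the word $U(c,y+h)$.
Every multiple of $2h$ below the range of $c$ occurs as $y$. So every word of level $i$ has exactly one index, which is at most $2^i(2d+2)$.

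\claim{1} Replacing the words of level $i$ in the order of non-decreasing index takes the targets from state $i$ to state $i+1$.

\medskip\noindent
The current form of $U(c,y+h)$ is $X(c,y)$ with $h$ cells on either side. The words of consecutive centres of a section overlap in the middle one of the $2h-1$ cells between them.
If $x_i=1$, then the section comes after $e_i$, so its first centre has $2h-1$ cells on its left.
The section comes before some $e_j$ with $j>i$ or ends the target, so its last centre has at least $h$ cells on its right.
Hence the first word is replaced, this destroys the second word, the third word is replaced, and so on. Exactly the centres with odd numbers grow by $h$.
If $x_i=0$, then the section comes after some $e_j$ with $j>i$ or begins the target, so its first centre has fewer than $h$ cells on its left.
The first word does not occur, and exactly the centres with even numbers grow by $h$. This proves the claim.

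\medskip
In state $i$, a given centre symbol $X(c,y)$ or a given cell is present in or next to the copies $x$ of only one residue class modulo $2^i$.
Thus, throughout stage $i$,
\begin{equation}\label{eq:targets}
\begin{array}{l}
\text{every symbol occurs at most $2hV$ times in the targets, and}\\
\text{every target has length at most $8(d+1)hV$.}
\end{array}
\end{equation}

We now define the blocks. Let $Q=800(d+1)V^2$, and for a word $U(c,y)$ of level $i$ let
$$N(c,y)=(d-i)h_iQ-8h_iV\cdot\ind(c,y),\qquad W(c,y)=N(c,y)-\sum_{l>i}N(c,y+h_l).$$
The term that contains the index is at most $Q/100$. So $W(c,y)$ is an even number and at least $h_iQ-Q/100$.
The input consists of the targets and of one block of weight $W(c,y)$ for each word $U(c,y)$.
For $y$ of level $i$, call $[y,y+h_i-1]$ a \emph{basic interval}. It is the disjoint union of $\{y\}$ and the basic intervals that start at $y+h_l$ for $l>i$.
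By induction, its total weight is $N(c,y)$.

\claim{2} The input has length $O(d^3V^4)$ and an SLP of size $O(d^2V)$.

\medskip\noindent
There are $O(d)$ centres. The words of one centre have total weight at most $dVQ$ and length at most $3V$, and the targets have total length $O(dV^3)$. This gives the length.
All prefixes and suffixes of the gaps and all words $U(c,y)$ cost $O(dV)$, and each of the $O(dV)$ blocks costs $O(d)$.
Each target then costs $O(d)$ by the recursion for $T_{z,j}$.

\claim{3} Apart from idle rounds, {\sf Greedy} begins with stages $0,\dots,d-1$, and within each stage it proceeds in the order of non-decreasing index.

\medskip\noindent
Suppose that this holds up to some moment in stage $i$. Put $h=h_i$ and $A=(d-i)Q$.
Among the words of level $i$ that have not been replaced, take one of minimal index, and let $N$ be its value $N(c,y)$. Then $N\ge hA-Q/100$.

For each centre $c$, the values $y$ that have been replaced cut the remaining values into \emph{classes} $[y_0+1,y_0+H-1]$.
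Here $H\le2h$ is a power of two that divides $y_0$, and $H=2h$ holds exactly if the class contains an unreplaced word of level $i$.
The current form of $U(c,y_0+s)$ is $X(c,y_0)$ with $s$ cells on either side. Its symbols are pairwise distinct, and its length is between $4$ and $6h$.
In particular, the current form of our word of minimal index has length $3h+1$ and occurs $N$ times in the blocks. Its score is at least
$$\sigma=3h(N-1).$$
We show that {\sf Greedy} selects no word $\gamma$ other than the current forms of minimal index and the words of idle rounds.

First let $\gamma$ contain a marker of an unfinished block, whose weight is $W$ and whose current form has length $\ell\ge4$.
All occurrences of $\gamma$ lie in one half of the block, so its score is less than $(W/2)(\ell+1)\le(W-1)(\ell-1)$. The current form itself has a larger score.

From now on let $\gamma$ contain no marker, and let $f$ be the number of its occurrences in blocks.
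A given symbol occurs at most $4V$ times in the rules of the symbols $X(c,y)$, since it belongs to at most $4V$ words $U(c,y)$.
By \eqref{eq:targets}, the frequency of $\gamma$ is at most $f+6hV$.
If $f=0$, then the score of $\gamma$ is at most $6hV\cdot8(d+1)hV<h^2Q/10<\sigma$.
Otherwise $|\gamma|\le6h$, and the score is at most $f(|\gamma|-1)+36h^2V\le f(|\gamma|-1)+hQ/100$. So $\gamma$ has a score below $\sigma$ whenever
\begin{equation}\label{eq:goal}
f(|\gamma|-1)\le 3hN-hQ/4 .
\end{equation}

We need a bound on weights. Let $K$ be a power of two and let $I$ be an interval of fewer than $K$ values that ends just before a multiple of $K$.
Then $I$ is a disjoint union of basic intervals of length less than $K$. Hence
\begin{equation}\label{eq:weight}
\text{$I$ has weight at most $|I|\,A$ if $K\le2h$, and at most $|I|\,(A-Q)$ if $K\le h$.}
\end{equation}

{\em Case 1: $\gamma$ contains a centre symbol $X(c,y_0)$.}
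Let $s\ge1$ be minimal such that $\gamma$ occurs in the current form of $U(c,y_0+s)$.
Then $|\gamma|-1\le3s$, and $f$ is the weight of $[y_0+s,y_0+H-1]$.
If $H\le h$ or $s>h$, then \eqref{eq:weight} gives
$$f(|\gamma|-1)\le3s(2h-s)(A-Q)\le3h^2(A-Q),$$
which implies \eqref{eq:goal}.
So let $H=2h$ and $s\le h$. We have $N(c,y_0+h)\le N$ by the choice of $N$, and therefore $f\le N+(h-s)(A-Q)$. If $s<h$, then
$$f(|\gamma|-1)\le3hN-3(h-s)\big(N-s(A-Q)\big)\le3hN-3(hQ-Q/100),$$
and \eqref{eq:goal} holds. If $s=h$ and $|\gamma|\le3h$, then $f(|\gamma|-1)\le3hN-N$, and \eqref{eq:goal} holds again.
The remaining possibility is that $\gamma$ is the current form of $U(c,y_0+h)$.
If its index is not minimal, then its frequency is at most $N-8hV+6hV<N$, so its score is below $\sigma$.

{\em Case 2: $\gamma$ lies inside a gap.}
The cells that a current form has on one side of its centre lie strictly between two consecutive multiples of $2h$.
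Renumber the $2h-1$ cells of the stretch that contains $\gamma$ by $1,\dots,2h-1$, and let $\gamma$ meet the cells $p,\dots,p+r$.
For a fixed centre, the words whose current forms contain $\gamma$ form a final interval of one class.
This interval has at most $2h-p-r$ elements if the centre is to the left of the gap, and at most $p$ elements if it is to the right.
The words of $e_j$ use only the cells of $G_0$ and $G_{2d+1}$ strictly between $V-2h_j$ and $V-h_j$, so at most one centre $e_j$ contributes.
Thus at most two centres contribute from each side of a thin gap, and at most one from each side of a thick gap. By \eqref{eq:weight},
$$f(|\gamma|-1)\le\begin{cases}2(2h-r)\,r\,A\le2h^2A&\text{in a thin gap,}\\(2h-r)(2r+1)A\le\frac52h^2A&\text{in a thick gap.}\end{cases}$$
The last inequality uses $(2h-r)(2r+1)\le2h^2+h$ for $h\ge2$, and $r=0$ for $h=1$. Since $3hN\ge3h^2A-3hQ/100$, we obtain \eqref{eq:goal}.

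{\sf Greedy} cannot stop while a word of level $i$ is unreplaced, and there are only finitely many idle rounds. This proves Claim~3.

\medskip
By Claims~1 and~3 the targets reach state $d$. There, copy $x$ of $T_{z,0}$ is a word of $2d+1$ centre symbols that determines $x$ and $z$.
By Lemma~\ref{lem:freeze}, the output has size at least $V^2/(2d+1)$, so Claim~2 gives the ratio $\Omega(V/d^3)$.
For a given $n$ we take the largest $d$ for which the input fits into length $n$. Then $n\in O(d^3V^4)$ and $d\in\Theta(\log n)$, and the theorem follows.
\end{proof}

On these words the output of {\sf Greedy} has size $\Omega(g(w)^2/\log^5n)$, so it can be nearly the square of the optimum.

\end{document}
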